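\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\hf}{\tfrac12}
\newcommand{\jb}{\bar\jmath}
\newcommand{\tO}{\tilde O}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Exact entanglement spectrum of long-range harmonic oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the eigenvalue problem that determines the entanglement of a block of $l$ sites in the massless chain of long-range harmonic oscillators (LRHO), coupled by the lattice fractional Laplacian of order $0<\alpha<2$. For every finite $l$, each eigenvalue is given by a product over the real roots of a set of Bethe equations, and we prove that this solution is complete. From it we derive a quantization rule for the spectrum and the expansion of the von Neumann and all R\'enyi entropies through order $l^{-2}$. Every coefficient is explicit, including the additive constant. For R\'enyi index $n>2$ the leading correction decays as $l^{-4y}$, where $\cos\pi y=\sin(\pi\alpha/4)\cos(\pi/n)$.
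\end{abstract}

\section{Introduction}

For critical chains of free fermions with short-range hopping, the entanglement entropy of a block is known far beyond its leading logarithm. The additive constant was found in \cite{JK} and the power-law corrections in \cite{CE}. The exponents of these corrections depend on the R\'enyi index, which is understood from conformal field theory \cite{CC}. Much less is known for long-range bosons. Ghasemi Nezhadhaghighi and Rajabpour \cite{GR1} found numerically that the entropy of massless LRHO grows as $\frac{c_{eff}}{3}\log l$, and they estimated $c_{eff}$ from a fitted formula for the eigenvalues. In \cite{GR2} they treated other geometries, computed a classical mutual information with the Fisher--Hartwig theorem, and listed the exact solution of the eigenvalue problem as open, even in the continuum. Free scalars with a general dynamical exponent were later studied as Lifshitz theories \cite{MM,HMV,Basak}. In \cite{WAA} the entanglement gap was obtained in the ordered phase of the spherical model with the same couplings. For fermions, the coefficient of the logarithm in the long-range Kitaev chain was computed in \cite{Ares}. We know of no earlier solution of the LRHO spectrum at finite $l$. Nor do we know of a determination of the terms beyond the logarithm, except for $n=2$, where the entropy reduces to two known Toeplitz determinants \cite{BS}.

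Here we obtain both, directly on the lattice. We start from the hamiltonian technique \cite{Bombelli,CW,CH} used in \cite{GR1} and add three ideas from other settings. The first is to look for a commuting tridiagonal matrix. It goes back to Slepian \cite{Slepian} and has been applied to free fermions \cite{Peschel,CNV}, where such matrices have also been diagonalized by Bethe ansatz \cite{BCCV}. The second is the action of Yang and Yang \cite{YY}. The third is the asymptotic solution of Baxter equations by gamma functions, developed for $SL(2)$ magnets at large spin \cite{DKM,BGK}, which we supplement with error bounds. We first state the results. We then solve the problem at finite $l$, take $l$ large, and finally sum over the spectrum.

\section{Results}

We consider the ground state of the infinite chain
\begin{equation}
H=\frac12\sum_i\dot\phi_i^2+\frac12\sum_{i,j}\phi_iK_{ij}\phi_j,\qquad
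K_{ij}=\int_0^{2\pi}\frac{dq}{2\pi}\,e^{iq(i-j)}\,[2(1-\cos q)]^{\alpha/2},
\end{equation}
with fixed $0<\alpha<2$. We put $a=\alpha/4$ and $N=l-1$, and take the sites $0,\dots,N$ as the subsystem. The entries of $K^{\pm1/2}$ are $W_{\pm a}(i-j)$, where $W_a$ is even and
\begin{equation}\label{W}
W_a(0)=\frac{\Gamma(1+2a)}{\Gamma(1+a)^2},\qquad
\frac{W_a(d+1)}{W_a(d)}=\frac{d-a}{d+1+a}\quad(d\in\mathbb Z).
\end{equation}
Let $T_{\pm a}$ be the restrictions of $K^{\pm1/2}$ to the subsystem. The matrix $\Lambda$ of \cite{GR1} is $\Lambda=T_{-a}T_a-1$. Its eigenvalues $E_k\ge0$ determine the R\'enyi entropies $S_n=\frac1{1-n}\log\operatorname{tr}\rho^n$ of the reduced density matrix \cite{Bombelli,CW,CH}:
\begin{equation}\label{fn}
S_n=\sum_{k=1}^lf_n(E_k),\qquad
f_n(E)=\frac1{n-1}\log\frac{2\sinh n\theta}{(2\sinh\theta)^n},\qquad E=\frac1{\sinh^2\theta}.
\end{equation}
The von Neumann entropy is $S_1$, with $f_1=\theta\coth\theta-\log(2\sinh\theta)$.

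\paragraph{The spectrum for every $l$.} Define
\begin{equation}
g(x)=x(x^2-a^2),\qquad \Delta(s)=(l-\hf-s)\,g(s+\hf).
\end{equation}
For $k=1,\dots,l$, choose $M\in\{l-1,l-2\}$ so that $M+k$ is odd. Let $I_1<\dots<I_M$ be the numbers $-\frac{M+1}2,-\frac{M-1}2,\dots,\frac{M+1}2$ with $\pm\frac k2$ removed. Our first result is that the Bethe equations
\begin{equation}\label{bethe}
Z(t_j)=\pi I_j,\qquad Z(t)=\arg\Delta(it)+\sum_{m=1}^M\arctan(t-t_m),
\end{equation}
have exactly one real solution with $t_{M+1-j}=-t_j$, and that the $l$ eigenvalues of $\Lambda$ are
\begin{equation}\label{exact}
\boxed{\;1+E_k=\frac{\Gamma(l)^2}{\cos(\pi a)\,\Gamma(l+a)\Gamma(l-a)}\,
\frac{Q(\hf+a)\,Q(\hf-a)}{Q(\hf)^2},\qquad Q(s)=\prod_{j=1}^M(s-it_j).\;}
\end{equation}
Throughout, phases are continued along the real variable from the value $0$ at the origin.

\paragraph{The spectrum for large $l$.} We write $\tO(X)$ for a quantity bounded by $CX(\log l)^C$. Constants may depend on $\alpha$, $n$ and the parameters $B$, $\epsilon$ below, but never on $k$ or $l$. Put $R=\log^3l$ and
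\begin{align}
\cE(w)&=\frac{\sin^2\pi a}{\sinh^2\pi w+\cos^2\pi a},\qquad
\varphi(w)=\arg\frac{\Gamma(1+iw)}{\Gamma(\hf+a+iw)\Gamma(\hf-a+iw)},\label{calE}\\
\Theta(w)&=w\log(4l)+\varphi(w)+\frac{w(1-3a^2-2w^2)}{6l^2}.\label{Theta}
\end{align}
For real $w=O(R)$ we have $\Theta'=\log l+O(\log\log l)$. Let $k_0=\lfloor2\Theta(R)/\pi\rfloor$. Our second result is that, for every $B>0$ and all $k\le k_0$,
\begin{equation}\label{quant}
E_k=\cE(w_k)\,[1+\tO(l^{-3})]+O(l^{-B}),\qquad \Theta(w_k)=\frac{\pi k}2,\quad 0<w_k\le R,
\end{equation}
while $E_k=O(l^{-B})$ for $k>k_0$. The function $\cE$ has the shape conjectured in \cite{GR1}. The two coefficients fitted there are replaced by their exact values $\sin^2(\pi\alpha/4)$ and $\cos^2(\pi\alpha/4)$.

\paragraph{The entropies.} Let $\sigma_n(w)=f_n(\cE(w))$. Our third result is that, for every real $n>0$ and every $\epsilon>0$,
\begin{equation}\label{main}
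\boxed{\;S_n=\frac{c_n}3\log l+C_n+\frac{D_n}{l^2}
+\sum_{1\le m<n}\frac{\log[1-X(y_m)]}{n-1}+O\big(l^{-2-\min(\alpha,1)+\epsilon}\big).\;}
\end{equation}
The sum is empty for $n\le1$. The coefficients are
\begin{gather}
c_n=\frac6\pi\int_0^\infty\sigma_n\,dw,\qquad
D_n=\frac1{3\pi}\int_0^\infty(1-3a^2-6w^2)\,\sigma_n\,dw,\label{cD}\\
C_n=\frac2\pi\int_0^\infty[\log4+\varphi'(w)]\,\sigma_n\,dw-\frac12f_n(\tan^2\pi a).\label{Cn}
\end{gather}
The exponents $y_m\in(0,1)$ and the function $X(y)=e^{4i\Theta(iy)}$ are given by
\begin{gather}
\cos\pi y_m=\sin(\pi a)\cos\frac{\pi m}n,\label{ym}\\
X(y)=(4l)^{-4y}\left[\frac{\Gamma(1-y)\Gamma(\hf+a+y)\Gamma(\hf-a+y)}{\Gamma(1+y)\Gamma(\hf+a-y)\Gamma(\hf-a-y)}\right]^2
e^{-2y(1-3a^2+2y^2)/(3l^2)}.\label{X}
\end{gather}
We now prove the three results in turn.

\paragraph{A commuting tridiagonal matrix.} In this step and the next, $a$ may have either sign. Put $\jb=N-j$, $p_j=j(l-j)$ and $A_a(x)=x(x-a)(l-x)(l+a-x)$. Define the $l\times l$ tridiagonal matrix $J=J_a$ by
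\begin{equation}
J_{j,j+1}=-A_a(j+1),\qquad J_{j+1,j}=-A_{-a}(j+1),\qquad J_{jj}=p_j^2+p_{j+1}^2+2(1+a^2)j\jb .
\end{equation}
Then $J_a^T=J_{-a}$. The products of opposite off-diagonal entries are positive. Hence the spectrum is real and simple, and no eigenvector vanishes at $j=0$. Using $p_j-p_{j+1}=j-\jb$ and $p_j+p_{j+1}=2j\jb+N$ one finds
\begin{equation}\label{diag}
J_{jj}=A_a(j)+A_{-a}(j+1)+2(1+a)(1+2a)j\jb+aN(a+1-N).
\end{equation}

We claim that $T_aJ_a$ is symmetric. Write $A=A_a$ and $b=1+a$, so that $A_{-a}(j+1)=A(j+b)$. There are no boundary terms, because $A_a(0)=A_{-a}(l)=0$. Equations (\ref{W}) and (\ref{diag}) give
\[
\frac{(T_aJ_a)_{ij}-(T_aJ_a)_{ji}}{(1+2a)W_a(i-j)}=2b(i-j)(i+j-N)-\big(A[i+b,j]-A[i,j+b]\big),
\]
where square brackets denote divided differences. The last bracket equals $b(i-j)A[i,j,i+b,j+b]$. Since $A=x^4-2(l+a)x^3+\dots$, this third divided difference is $2(i+j-N)$, and the claim follows. Therefore
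\begin{equation}\label{inter}
T_aJ_a=J_{-a}T_a,\qquad T_{-a}J_{-a}=J_aT_{-a},\qquad [\Lambda,J_a]=0 .
\end{equation}

\paragraph{The Baxter equation.} Let $(x)_j$ be the rising factorial, and define a vector $e(s)=e^a(s)$ by
\begin{equation}
e_j(s)=\frac{(\beta)_j\,(\gamma)_{\jb}}{j!\;\jb!},\qquad \beta=\hf+a+s,\quad\gamma=\hf+a-s .
\end{equation}
At $\beta=-m$, with $0\le m\le N$, we have $e_m\neq0$ and $e_j=0$ for $j>m$. So the $e_j$ form a basis of the space $\mathcal P_N$ of polynomials of degree at most $N$. We claim that
\begin{gather}
J_ae(s)=\mathcal Be(s),\qquad \mathcal Bf(s):=\Delta(s)f(s+1)+\Delta(-s)f(s-1)-\tau_0(s)f(s),\label{dual}\\
\tau_0(s)=-2s^4+(l^2-1+2a^2)s^2-(a^2+\tfrac14)l^2+(1+a^2)l-\tfrac{a^2}2-\tfrac58 .\label{tau0}
\end{gather}
For generic $s$, regard
\begin{equation}\label{ratio}
\frac{(Je)_j}{e_j}=J_{jj}-\frac{(j+1-a)(j+\beta)\,\jb^2(\jb+a)}{\jb+\gamma-1}
-\frac{(\jb+1-a)(\jb+\gamma)\,j^2(j+a)}{j+\beta-1}
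\end{equation}
as a rational function of $j$. Its pole at $\jb=1-\gamma$ has the same residue as
\[
\Delta(s)\frac{e_j(s+1)}{e_j(s)}=\Delta(s)\frac{(\gamma-1)(j+\beta)}{\beta(\jb+\gamma-1)} .
\]
By the symmetry $j\leftrightarrow\jb$, $s\to-s$, the other pole matches $\Delta(-s)e_j(s-1)/e_j(s)$. Both of these terms are bounded as $j\to\infty$.

To see that (\ref{ratio}) is also bounded, put $x=j-N/2$. By (\ref{diag}) with $a\to-a$, $J$ acts as the difference operator
\[
f\mapsto-\sum_\pm\mathcal A(\pm x)[f(x\pm1)-f(x)]-[2(1-a)(1-2a)x^2+\text{const}]f(x),
\]
where $\mathcal A(x)=A_a(j+1)=x^4+2(1-a)x^3+\dots$. Thus
\[
Jx^\nu=-(\nu+1-2a)(\nu+2-2a)\,x^{\nu+2}+O(x^\nu).
\]
The function $f=\frac{\Gamma(j+\beta)\Gamma(j-N)}{\Gamma(j+1)\Gamma(j-N+1-\gamma)}$ has the same consecutive ratios as $e_j$. It has an asymptotic series in $x^{2a-1},x^{2a-2},\dots$, so $Jf/f=O(1)$.

By Liouville's theorem, (\ref{dual}) therefore holds with some $\tau_0(s)$ independent of $j$. It follows that $\mathcal B$ preserves $\mathcal P_N$. Applying $\mathcal B$ to $1$ shows that $\tau_0$ is a polynomial, and applying it to $s^N$ gives the non-constant terms in (\ref{tau0}). The component $j=0$ of (\ref{dual}) at $\beta=0$ gives $\tau_0(\hf+a)=(1+a)(l-1-a)(l+2a)-N^2$, which fixes the constant.

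The map $u\mapsto u\cdot e^a(s)$ is thus an isomorphism that takes $J_a^T$ to $\mathcal B$. In particular $\mathcal B$ has exactly $l$ monic eigenpolynomials in $\mathcal P_N$. They obey the Baxter equation
\begin{equation}\label{baxter}
\Delta(s)Q(s+1)+\Delta(-s)Q(s-1)=\tau(s)Q(s),\qquad\tau=\tau_0+\mu,
\end{equation}
with $\mu$ an eigenvalue of $J$. Since the spectrum is simple, each of them is even or odd.

The key fact is that $\mathcal B$ is unchanged under $a\to-a$. Let $J_av=\mu v$ and $J_{-a}u=\mu u$, with $u_0=v_0=1$. Then $u\cdot e^a$ and $v\cdot e^{-a}$ are multiples of the same $Q$. By (\ref{inter}), $T_av=\lambda_au$ and $T_{-a}u=\lambda_{-a}v$ for some numbers $\lambda_{\pm a}$, so that $1+E=\lambda_a\lambda_{-a}$. The Pfaff--Saalsch\"utz sum gives
\begin{align*}
\big(T_ae^a(-\hf)\big)_j&=W_a(j)\frac{(1+a)_N}{N!}\,{}_3F_2\!\left(\begin{matrix}-N,\ a,\ -j-a\\ 1+a-j,\ -a-N\end{matrix};1\right)\\
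&=W_a(j)\frac{(1-j)_N(1+2a)_N}{N!\,(1+a-j)_N}=\frac{\Gamma(l+2a)}{\Gamma(1+a)\Gamma(l+a)}\,\delta_{j0}.
\end{align*}
Also $e^a_j(-\hf-a)=\delta_{j0}(1+2a)_N/N!$. Taking the scalar product of $T_av=\lambda_au$ with $e^a(-\hf)$ we obtain
\begin{equation}
\lambda_a=\frac{\Gamma(1+2a)\Gamma(l)}{\Gamma(1+a)\Gamma(l+a)}\,\frac{Q(\hf+a)}{Q(\hf)} .
\end{equation}
The same holds for $-a$. The reflection formula now gives (\ref{exact}), with $Q$ running over the eigenpolynomials of $\mathcal B$.

\paragraph{Reality and completeness of the roots.} We return to $a>0$. Equations (\ref{bethe}) state that
\[
Y=\sum_jV(t_j)+\sum_{i<j}U(t_j-t_i)-\pi\sum_jI_jt_j
\]
is stationary, where
\begin{align*}
V(t)&=\int_0^t\arg\Delta(it')\,dt'=\pi|t|+(l-2)\log(1+|t|)+O(1),\\
U(t)&=\int_0^t\arctan t'\,dt'=\tfrac\pi2|t|-\log(1+|t|)+O(1).
\end{align*}
In this step $l$ is fixed. Since $Y$ is invariant under $t_j\to-t_{M+1-j}$, a minimum among symmetric configurations is a stationary point.

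We show that such a minimum exists. We have $|I_j-(j-\frac{M+1}2)|\le1$ and $\frac12\sum_{i<j}|t_j-t_i|\ge\sum_j(j-\frac{M+1}2)t_j$, so the terms of linear growth in $Y$ have a non-negative sum. With $\ell_j=\log(1+|t_j|)$, we have $\log(1+|t_j-t_i|)\le\ell_i+\ell_j$. For a mirror pair this improves to $\frac12(\ell_i+\ell_j)+\log2$. Hence
\[
Y\ge\big(l-2-M+\tfrac32\big)\sum_j\ell_j-O(1)\ge\tfrac12\sum_j\ell_j-O(1),
\]
and the minimum is attained. Its $t_j$ are distinct because the $I_j$ are.

Build $Q$ from any symmetric solution. At $s=it$ the left side of (\ref{baxter}) is a positive multiple of $e^{iZ}+(-1)^Me^{-iZ}$. It vanishes exactly when $Z(t)\in\pi(\frac k2+\mathbb Z)$, so it is divisible by $Q$. The quotient $\tau$ is even, and expansion at large $s$ gives
\[
\tau=-2s^4+[M(2l-3-M)+3N+2a^2]s^2+\text{const}.
\]
For $M=l-1$ and for $M=l-2$ this differs from $\tau_0$ by a constant, so $Q$ is an eigenpolynomial. Moreover $Q$ determines $Z$, and hence the $I_j$ and $k$. There are $l$ values of $k$ and $l$ eigenpolynomials, so each $k$ has exactly one solution and none is missing. This proves the first result.

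Since $Z(0)=0$ and $Z(\infty)=\pi(M+2)/2$, there is an $\omega>0$ with $Z(\omega)=\pi k/2$. It is not one of the $t_j$, so $\tau(i\omega)=0$ and
\begin{equation}\label{tau}
\tau(s)=(s^2+\omega^2)(L^2-2s^2),\qquad L^2=l^2-1+2a^2+2\omega^2 .
\end{equation}
This also shows that $\omega$ is unique. Finally $2\omega^4\le\tau(0)=\tau_0(0)+\mu=O(l^4)$, so $\omega=O(l)$ and $L\asymp l$.

\paragraph{The polynomial $Q$ at large $l$.} Unless stated otherwise, $\re s$ is now bounded and $\im s=O(R)$. The function
\begin{equation}
q(s)=L^{2s}\,\Gamma(l+\hf-s)\,\frac{\Gamma(s+i\omega)\Gamma(s-i\omega)}{\Gamma(s+\hf)\Gamma(s+\hf+a)\Gamma(s+\hf-a)}
\end{equation}
solves $\Delta(s)q(s+1)=L^2(s^2+\omega^2)q(s)$. All zeros of $Q$ are on the imaginary axis. Hence $h=\log(Q/q)$ is analytic for $0<\re s<l$, and we take it real on the real axis. For $\delta(s)=h(s+1)-h(s)$, equation (\ref{baxter}) reads
\begin{equation}\label{delta}
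e^{\delta(s)}=1-\frac{2s^2}{L^2}-\frac{\Delta(-s)}{L^2(s^2+\omega^2)}\,\frac{Q(s-1)}{Q(s)} .
\end{equation}
For $\re s\ge\frac12$ we have $|Q(s-1)|\le|Q(s)|$ and $|s^2+\omega^2|\ge\frac14$, so $\delta=\tO(l^{-1})$. For $\re s\ge\frac32$ we can insert
\begin{equation}\label{iter}
\frac{Q(s-1)}{Q(s)}=\frac{\Delta(s-1)\,e^{-\delta(s-1)}}{L^2[(s-1)^2+\omega^2]},
\end{equation}
which gives $\delta=\tO(l^{-2})$.

Integrating $\pi^2h(s+z)/\sin^2\pi z$ around the strip $|\re z|\le\frac12$ yields
\begin{equation}\label{invert}
h'(s)=\int_{-\infty}^\infty\frac{\pi\,dt}{2\cosh^2\pi t}\,\delta(s-\hf+it).
\end{equation}
The function $e^\delta$ is rational, and its zeros and poles give $\delta'=O(l)$ on the whole line of integration when $\re s\ge2$. The range $|t|>R$ is therefore negligible, and $h'=\tO(l^{-2})$ for $\re s\ge2$. Together with the bound on $\delta$ this gives
\begin{equation}\label{shape}
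Q(s)=e^{h(2)}q(s)\,[1+\tO(l^{-1})],\qquad\re s\ge\hf .
\end{equation}
It also bounds the density of roots:
\begin{equation}\label{density}
\sum_j\frac2{4+(t-t_j)^2}=\re\frac{Q'}{Q}(2+it)=O(\log l),\qquad t=O(R).
\end{equation}
In particular $Z'=O(\log l)$ in this range, and $1/\omega=O(\log l)$.

From (\ref{shape}) and $\re(q'/q)(1+it)\ge\log l-O(\log R)$ we get $Z(2R)\ge(2-o(1))R\log l>\Theta(R)$. Thus $k\le k_0$ implies $\omega\le2R$.

\paragraph{The quantization rule.} Suppose that $\omega\le2R$. Define real numbers $r_0,r_1$ by
\[
r_0+i\omega r_1=\hf z(z^2-a^2)^2,\qquad z=\hf-i\omega .
\]
By (\ref{delta}) and (\ref{iter}), for $\re s\ge\frac32$,
\[
l^2\delta(s)=-2s^2+\frac{g(s-\hf)^2}{(s^2+\omega^2)[(s-1)^2+\omega^2]}+\tO(l^{-1}).
\]
Partial fractions show that the explicit part equals $h_2(s+1)-h_2(s)$, with
\begin{equation}\label{h2}
h_2(s)=\frac{s-s^3}3+\big(\tfrac34-2a^2-2\omega^2\big)s+\frac{r_0+r_1(s-1)}{(s-1)^2+\omega^2}+2r_0\Psi(s-1).
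\end{equation}
Here $\Psi(s)=\partial_{\omega^2}\log[\Gamma(s+i\omega)\Gamma(s-i\omega)]$, so that $\Psi(s+1)-\Psi(s)=(s^2+\omega^2)^{-1}$. Applying (\ref{invert}) to $h-l^{-2}h_2$ shows that, on $\re s=2$, $h$ equals $l^{-2}h_2+\tO(l^{-3})$ plus a real constant.

Next we define
\begin{equation}\label{Phi}
\Phi(s)=\frac{\Delta(s)\Delta(s+1)Q(s+2)}{\tau(s+1)},\qquad
\eta(s)=\frac{[l^2-(s+\hf)^2]\,g(s+\hf)^2}{\tau(s+1)} .
\end{equation}
The Baxter equation at $s+1$ gives $\Phi(s)=\Delta(s)Q(s+1)+\eta(s)Q(s)$. Hence
\[
\Phi(s)+(-1)^M\Phi(-s)=[\tau(s)+\eta(s)+\eta(-s)]\,Q(s).
\]
For $s=it$ with $|t-\omega|\le1/l$ we have $\eta=\tO(1)$. At the two ends of this interval $\tau$ has opposite signs and modulus at least of order $l/\log l$. So the bracket vanishes at some $s=iw$ in the interval, and (\ref{tau}) forces $w-\omega=\tO(l^{-2})$. Then $\re\eta(iw)=r_0+\tO(l^{-2})$, and
\begin{equation}\label{w}
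\Phi(iw)+(-1)^M\Phi(-iw)=0,\qquad w^2=\omega^2+\frac{2r_0}{l^2}+\tO(l^{-4}).
\end{equation}
The first equation says that $\arg\Phi(iw)\in\pi(\frac k2+\mathbb Z)$. Since $\arg\Phi(iw)=Z(w)+o(1)$ and $Z(w)=\pi k/2+o(1)$, we have $\arg\Phi(iw)=\pi k/2$ exactly. It also follows that $w$ is not a Bethe root.

We evaluate this phase from
\[
\Phi(s)=L^{2s+2}\,\Gamma(l+\hf-s)\,\frac{\Gamma(1+s+i\omega)\Gamma(1+s-i\omega)}{\Gamma(s+\hf)\Gamma(s+\hf+a)\Gamma(s+\hf-a)}\;\frac{e^{h(s+2)}}{1-2(s+1)^2/L^2} .
\]
By (\ref{w}), the last term of (\ref{h2}) replaces $\omega$ by $w$ in the two upper gamma functions, up to $\tO(l^{-4})$. The duplication formula then gives the leading phase $w\log(4l)+\varphi(w)$. The contributions to the coefficient of $l^{-2}$ are
\[
\begin{array}{ll}
\text{from }L^{2s}: & w(2a^2+2w^2-1),\\[2pt]
\text{from }\Gamma(l+\hf-s): & -w/24-w^3/6,\\[2pt]
\text{from the last denominator}: & 4w,\\[2pt]
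\text{from the polynomial part of }h_2: & (w^3-11w)/3+(\tfrac34-2a^2-2w^2)w,\\[2pt]
\text{from the rational part of }h_2: & \tfrac w2(\tfrac14-a^2-w^2).
\end{array}
\]
They add up to $w(1-3a^2-2w^2)/6$. Therefore
\begin{equation}\label{rule}
\Theta(w)=\frac{\pi k}2+\tO(l^{-3}).
\end{equation}

\paragraph{The eigenvalue as a function of $w$.} If $\omega>2R$ we simply put $w=\omega$. Consider
\[
P(x)=\frac{\Gamma(l+x)\Gamma(l-x)}{g(x)\,Q(x+\hf)\,Q(x-\hf)},\qquad
\kappa(x)=\frac{\cosh\pi w}{\cos\pi(x-iw)} .
\]
The function $P$ is odd. Let $P_0$ be its residue at $0$. We integrate $\kappa P/P_0$ around the rectangle $|\re x|\le B$, $|\im x|\le t_*$, where we may assume that $B\ge3$ is an integer. We take $t_*\in[3R,3R+1]$ if $\omega\le2R$, and $t_*\in[R,R+1]$ otherwise. As there are fewer than $l$ roots, we can require $|t_*-t_j|\ge1/(2l)$ for all $j$.

Let $x=\xi+it$ with $1\le|\xi|\le B$ and $t=O(R)$. Equation (\ref{shape}) and Stirling's formula give
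\[
P(x)/P_0=\tO\big(l^{1-2|\xi|}\,e^{-3\pi|t|+2\pi\max(|t|-\omega,0)}\big),
\]
and consequently
\begin{equation}\label{Pbound}
e^{\pi w-\pi|t-w|}\,P(x)/P_0=\tO\big(l^{1-2|\xi|}e^{-2\pi|t|}\big).
\end{equation}
On the contour, $|\kappa|$ is at most a constant times the exponential on the left. So the vertical sides contribute $O(l^{-B})$. On the horizontal sides, (\ref{density}) and the choice of $t_*$ imply, for all real $\xi'$,
\[
\log\left|\frac{Q(2+it_*)}{Q(\xi'+it_*)}\right|\le\frac12\sum_j\log\Big(1+\frac4{(t_*-t_j)^2}\Big)=O(\log^2l).
\]
Thus (\ref{Pbound}) extends there to $|\xi|<1$ at the cost of a factor $e^{O(\log^2l)}$. These sides contribute at most $e^{O(\log^2l)-2\pi R}=O(l^{-B})$.

There are three groups of poles.

(i) By (\ref{exact}), the residue of $P/P_0$ at each of $x=\pm a$ is $-[2(1+E_k)\cos\pi a]^{-1}$. Also $\kappa(0)=1$ and $\kappa(a)+\kappa(-a)=2[1+\cE(w)]\cos\pi a$. So the poles $0,\pm a$ contribute $[E_k-\cE(w)]/(1+E_k)$.

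(ii) The Baxter equation is equivalent to
\begin{equation}\label{Pdiff}
P(s-\hf)-P(s+\hf)=\frac{\Gamma(l-\hf+s)\Gamma(l-\hf-s)\,\tau(s)}{g(s-\hf)g(s+\hf)\,Q(s-1)Q(s+1)},
\end{equation}
which is regular at $s=it_j$. So $P$ has equal residues at $it_j\pm\frac12$. Their contributions cancel, since $\kappa(x+1)=-\kappa(x)$.

(iii) The poles $x=iw+m+\frac12$ of $\kappa$ lie inside only if $\omega\le2R$. Their residues are $(-1)^{m+1}\cosh(\pi w)P(x)/(\pi P_0)$. Equation (\ref{Pdiff}) at $s+1$ gives
\[
P(s+\hf)-P(s+\tfrac32)=\frac{\Gamma(l+\hf+s)\Gamma(l+\hf-s)}{Q(s)\,\Phi(s)} .
\]
The four poles $m=-2,\dots,1$ give a multiple of the sum of this expression over $s=\pm iw$. That sum vanishes by (\ref{w}). The remaining poles have $|\xi|\ge\frac52$, and by (\ref{Pbound}) they contribute $\tO(l^{-4}e^{-2\pi w})$.

Since $\cE(w)\asymp e^{-2\pi w}$, we conclude that for all $k$
\begin{equation}
E_k=\cE(w)\,[1+\tO(l^{-4})]+O(l^{-B}).
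\end{equation}
For $k\le k_0$, equation (\ref{rule}) gives $w=w_k+\tO(l^{-3})$, and (\ref{quant}) follows because $\cE'/\cE$ is bounded. For $k>k_0$, either $w=\omega>2R$ or (\ref{rule}) gives $w>R-1$. In both cases $E_k=O(l^{-B})$. This proves the second result.

\paragraph{The sum over the spectrum.} On bounded subsets of $E\ge0$, the function $f_n$ is H\"older continuous, $f_n(0)=0$, and $Ef_n'(E)$ is bounded. Taking $B$ large in (\ref{quant}) gives
\[
S_n=\sum_{k\le k_0}\sigma_n(w_k)+\tO(l^{-3})=-\int_0^R\sigma_n'(w)\Big\lfloor\frac{2\Theta(w)}\pi\Big\rfloor dw+\tO(l^{-3}).
\]
We insert $\lfloor x\rfloor=x-\frac12-\frac1\pi\im\log(1-e^{2\pi ix})$ and use that $\sigma_n'$ and $\Theta$ are odd:
\begin{equation}\label{poisson}
S_n=\frac2\pi\int_0^\infty\sigma_n\Theta'\,dw-\frac{\sigma_n(0)}2
+\frac1{2\pi i}\int_{-R}^R\sigma_n'\,\log\big(1-e^{4i\Theta}\big)\,dw+\tO(l^{-3}).
\end{equation}
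The first two terms are exactly $\frac{c_n}3\log l+C_n+D_nl^{-2}$.

For the third term we need the singularities of $\sigma_n'$. In the variable $\theta$ of (\ref{fn}), the relation $E=\cE(w)$ reads
\begin{equation}
\cosh\theta=\frac{\cosh\pi w}{\sin\pi a} .
\end{equation}
A relation of the same form is known for free fermions with a defect \cite{EP}. It gives
\[
\sigma_n'(w)=\frac{\pi\sinh\pi w}{\sin\pi a}\,F,\qquad F=\frac n{n-1}\,\frac{\coth n\theta-\coth\theta}{\sinh\theta},
\]
with $F=-\theta/\sinh^3\theta$ for $n=1$. As $F$ is even in $\theta$, it is a meromorphic function of $\cosh\theta$ outside $(-\infty,-1]$. Hence $\sigma_n'$ is meromorphic for $0\le\im w<\frac12+a$, and it decays exponentially in $|\re w|$. Its poles correspond to $\theta=i\pi m/n$ with $0\le m<n$, that is, to $w=iy_m$. They are simple, and for $m\ge1$ the residue is $1/(n-1)$.

Fix $y_*<\frac12+a$ above all the $y_m$, and consider the rectangle $|\re w|\le R$, $0\le\im w\le y_*$. There $e^{4i\Theta}$ is analytic. Its modulus is $1$ on the real axis and $\tO(l^{-4y_*})$ on the top. On the vertical sides it is at most $1$, since $\re\Theta'>0$. By the maximum principle $\log(1-e^{4i\Theta})$ is analytic inside, and its singularities on the real axis are integrable. We can therefore move the contour in (\ref{poisson}) to the top side.

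The pole at $y_0=\frac12-a$ does not contribute, because $X(\frac12-a)=0$. The other poles give the sum in (\ref{main}). The vertical sides are negligible and the top gives $\tO(l^{-4y_*})$. Taking $4y_*$ close to $2+\alpha$ completes the proof of (\ref{main}).

\paragraph{Special values of $n$.} For $|\re u|<\frac12$, differentiation in $u$ reduces the following to a standard Fourier transform:
\begin{equation}\label{FT}
-\frac12\int_{-\infty}^\infty\log\Big(1-\frac{\sin^2\pi u}{\cosh^2\pi w}\Big)e^{ipw}dw=\frac{\pi(\cosh up-1)}{p\sinh(p/2)} .
\end{equation}
For $n=1$ we use it at $p=0$, together with $f_1(E)=\frac12\int_0^1\log[1+E/(1-t^2)]\,dt$. This gives
\[
c_1=3a^2+\frac3{\pi^2}\int_0^1\operatorname{arcsinh}^2\Big(\frac{t\sin\pi a}{\sqrt{1-t^2}}\Big)dt .
\]
The integral vanishes at $a=0$ and has $a$-derivative $-2\pi\tan(\pi a)\log\sin\pi a$. So the von Neumann entropy is
\begin{equation}\label{vN}
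S_1=\frac{c_{eff}}3\log l+C_1+\frac{D_1}{l^2}+o(l^{-2}),\qquad
c_{eff}=\frac{3\alpha^2}{16}+\frac14-\frac3{2\pi^2}\operatorname{Li}_2\Big(\cos^2\frac{\pi\alpha}4\Big).
\end{equation}
The prefactor tends to $0$ as $\alpha\to0$ and to the conformal value $1$ as $\alpha\to2$.

The case $n=2$ gives an independent test. Here $f_2=\frac12\log(1+E)$, and (\ref{FT}) yields $c_2=3a^2$ and $D_2=a^2(1-4a^2)/12$. There is one pole, at $y_1=\frac12$, with $X(\frac12)=a^4/(4l^2)+O(l^{-4})$. So (\ref{main}) gives
\[
S_2=a^2\log l+C_2+\frac{a^2-7a^4}{12\,l^2}+o(l^{-2}).
\]
On the other hand $S_2=\frac12\log(\det T_a\det T_{-a})$, and in terms of the Barnes function \cite{BS}
\[
\det T_a=\frac{G(1+a)^2}{G(1+2a)}\,\frac{G(l+1)\,G(l+1+2a)}{G(l+1+a)^2} .
\]
Its expansion is $\log\det T_a=\text{const}+a^2\log(l+a)+a^2(1-a^2)/(12l^2)+O(l^{-3})$. This reproduces both the logarithm and the coefficient $(a^2-7a^4)/12$.

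For $n>2$ we have $\frac12-a<y_1<\frac12$, and the amplitude in (\ref{X}) is finite and non-zero. The leading correction is then $-X(y_1)/(n-1)$. It is negative and decays with the exponent
\begin{equation}
4y_1=\frac4\pi\arccos\Big(\sin\frac{\pi\alpha}4\,\cos\frac\pi n\Big)<2 .
\end{equation}
As $\alpha\to2$ this tends to $4/n$, which has the form $2x/n$ of the unusual corrections of conformal field theory \cite{CC}. For $\alpha<2$ it does not have that form, since it tends to $2-\alpha$ as $n\to\infty$.

\section{Conclusion and outlook}

The entanglement spectrum of a block of massless LRHO is exactly solvable for every block length. The matrix $\Lambda$ commutes with a tridiagonal matrix, which is equivalent to a Baxter equation with real Bethe roots. The eigenvalues are the ratios (\ref{exact}) of values of the Baxter polynomial.

This solution turns the logarithmic law observed in \cite{GR1} into the expansion (\ref{main}), which contains the additive constant and every correction down to order $l^{-2}$. It holds for all $n>0$, so it includes the logarithmic negativity $S_{1/2}$ between the block and its complement. The correction exponents (\ref{ym}) vary continuously with the range of the interaction. They give a further sign of the departure from conformal behaviour noticed in \cite{GR1}.

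Our estimates are for fixed $0<\alpha<2$. They are not uniform as $\alpha\to2$, where the zero mode makes $W_{-a}$ diverge. We have not treated the massive chain or the chain with a boundary, for which the recursion (\ref{W}) is lost. It would be interesting to know whether these cases also have a commuting operator, and whether the exponents (\ref{ym}) survive short-range changes of the couplings.

\end{document}
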